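# The Tychonoff Theorem for Searchable Spaces: Arbitrary Products and Continuous Predicates

Claude

*Autonomous unpublished manuscript*

## Abstract

Waugh Ambridge proved in constructive type theory that a *countable* product of searchable closeness spaces can be searched for *uniformly continuous* predicates. We remove both restrictions and determine the exact logical cost of doing so.

Using no axiom beyond function extensionality, we search products over any index type with decidable equality, for pointwise continuous predicates. In place of a uniform modulus, the search needs only a bound on the number of coordinates, and on the precision, that certify a single solution. For countable products it needs no continuity hypothesis at all.

From this we show that the full Tychonoff theorem, stating that every product of continuously searchable closeness spaces is continuously searchable, is equivalent to weak excluded middle together with Markov's principle. For complete factors, or for uniformly continuous predicates, it is equivalent to weak excluded middle alone.

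Finally, we construct a model in which the Cantor type is searchable but a countable power of a discrete searchable type is not, even for continuous predicates.

## 1 Introduction

A type is *searchable* if, for each decidable predicate on it, we can produce a point that satisfies the predicate whenever some point does. Searchability is a computational counterpart of compactness, so it is natural to ask which products preserve it.

U. Berger showed how to search the Cantor space [2], and Escardó extended this to countable products of searchable sets [6]. These results use general recursion and models in which all functions are continuous. In Martin-Löf type theory, finite products and products indexed by a proposition preserve searchability, but the countable case is not provable; see Escardó's recent account [8]. Waugh Ambridge recovered a countable Tychonoff theorem by working with *closeness spaces* and requiring each predicate to carry a modulus of uniform continuity [1, Section 3.3.3]. His proof is an induction on that modulus. It uses function extensionality and propositional extensionality.

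The classical Tychonoff theorem places no restriction on the index set, and Kelley showed that it is equivalent to the axiom of choice [13]. In this paper we obtain the corresponding result for search. We allow arbitrary index types and all pointwise continuous predicates, and we identify the principles to which the resulting statements are equivalent. No choice axiom is involved. The reason is a search procedure that reduces a possibly uncountable product to a sequence of candidate solutions.

Two results in neighbouring settings are related. Henry proved that products of positive overt locales, over a set with decidable equality, are positive and overt [11]. That theorem does not produce points, as search must. Lubarsky and Diener showed that anti-Specker spaces, another constructive notion of compact space, need not be closed under products [15].

### 1.1 Outline and key contributions

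In Section 2, we recall closeness spaces and define continuity on arbitrary products.

In Section 3, we construct the search procedure. The key technical contribution is Theorem 3.4, which contains the theorem of [1] as a special case.

In Section 4, we determine the strength of the Tychonoff theorem for arbitrary products. The main result is Theorem 4.6.

In Section 5, we ask whether the countable theorem follows from its instance for the Cantor type. It does for complete separable factors, but not in general.

The table collects the results. In every row the factors are searchable for uniformly continuous predicates. The principles WEM, MP and UC are defined in Section 2.

| Index type | Further conditions on factors | Predicates | Status |
|---|---|---|---|
| $\mathbb N$ | none | uniformly continuous | provable [1] |
| discrete | none | continuous, true on some box of a given size | provable (3.4) |
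| $\mathbb N$ | none | arbitrary, true on some box of a given size | provable (3.5) |
| arbitrary | none | uniformly continuous | equivalent to WEM (4.3) |
| arbitrary | complete | continuous | equivalent to WEM (4.3) |
| arbitrary | none | continuous | equivalent to WEM + MP (4.6) |
| $\mathbb N$ | complete, separable | continuous | equivalent to UC (5.2) |
| $\mathbb N$ | complete | continuous | not implied by UC (5.6) |

## 2 Searchability and Continuity

### 2.1 Our type theory

We work informally in Martin-Löf type theory with function extensionality. Index types and spaces lie in a fixed universe. As in [1], "there is" means $\Sigma$ and "or" means $+$, so searchers, moduli and limits are data. A type is *discrete* if it has decidable equality.

We write $\mathbb N_\infty$ for the type of decreasing binary sequences, and $\underline n$ for the sequence of $n$ ones followed by zeros. The following principles are assumed only where stated. Here $\alpha$ ranges over binary sequences.

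- **WEM** (weak excluded middle): $\neg A+\neg\neg A$ for every type $A$.
- **MP** (Markov's principle): if $\alpha$ is not identically $0$, then some $\alpha_n$ is $1$.
- **WLPO**: it is decidable whether $\alpha$ is identically $0$.
- **LPO**: either $\alpha$ is identically $0$, or some $\alpha_n$ is $1$.

WEM implies WLPO, and LPO is equivalent to WLPO together with MP.

A *predicate* on a type $X$ is a function $p:X\to\mathbf 2$. We write $p(x)$ for $p(x)=1$, and call such an $x$ a *solution*. Using complemented truth-valued predicates, as in [1], gives logically equivalent notions of searchability.

**Definition 2.1.** An *answer* to $p$ is a point that is a solution if $p$ has any solution. A type is *searchable* if every predicate on it has an answer.

By evaluating $p$ at an answer, we decide whether $p$ has a solution.

### 2.2 Closeness spaces

**Definition 2.2.** A *space* is a type with decidable, proposition-valued equivalence relations $\sim_n$, for $n:\mathbb N$, such that $\sim_0$ relates all points and $\sim_{n+1}$ implies $\sim_n$. It is a *closeness space* if points related by every $\sim_n$ are equal. A *$\delta$-ball* is an equivalence class of $\sim_\delta$.

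Our spaces are the pseudocloseness spaces of [1, Section 3.2], presented by their closeness relations. A discrete type, such as $\mathbf 2$, is a closeness space in which $\sim_n$ is equality for $n\ge1$.

**Definition 2.3.** A predicate on a space is

1. *$\delta$-invariant* if it is constant on every $\delta$-ball;
2. *uniformly continuous* if it is $\delta$-invariant for some $\delta$;
3. *continuous* if for each $x$ there is $\delta$ such that it is constant on the $\delta$-ball of $x$.

We assume nothing about how $\delta$ depends on $x$ in (3).

**Definition 2.4.** A space is *uniformly continuously searchable*, or *u-searchable*, if every uniformly continuous predicate on it has an answer. It is *continuously searchable*, or *c-searchable*, if every continuous predicate has an answer.

A c-searchable space is u-searchable. A u-searchable space is pointed, by the answer to a constant predicate.

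**Definition 2.5.** A space is *complete* if for every sequence with $x_n\sim_n x_{n+1}$ for all $n$, there is $x$ with $x\sim_n x_n$ for all $n$. It is *separable* if it has a sequence $(d_m)$ such that for all $x$ and $n$ there is $m$ with $x\sim_n d_m$.

### 2.3 Arbitrary products

Let $(X_i)_{i:I}$ be a family of spaces, with product $\Pi X$. The type $I$ need not be discrete, or even a set.

**Definition 2.6.** Given $x:\Pi X$, a finite list $F$ of indices and $\delta:\mathbb N$, the *box* $B(x,F,\delta)$ consists of those $z$ with $z_i\sim_\delta x_i$ for every entry $i$ of $F$. Its *size* is the maximum of $\delta$ and the length of $F$.

A predicate on $\Pi X$ is *continuous* if for each $x$ there are $F$ and $\delta$ such that it is constant on $B(x,F,\delta)$. It is *uniformly continuous* if one pair $(F,\delta)$ works for all $x$. We define u-searchability and c-searchability of $\Pi X$ accordingly.

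For $I=\mathbb N$, the product is given in [1] the closeness relations
$$x\sim_\delta y\iff x_n\sim_{\delta-n}y_n\text{ for all }n<\delta .$$
The $\delta$-ball of $x$ contains $B(x,(0,\dots,\delta-1),\delta)$. Conversely, $B(x,F,\delta)$ contains the $(\delta+m)$-ball of $x$ when $m$ exceeds every entry of $F$. Hence our definitions agree with those of [1] for countable products.

We write **UC** for the statement that every continuous predicate on the Cantor type $\mathbf 2^{\mathbb N}$ is uniformly continuous.

## 3 Searching Arbitrary Products

### 3.1 Background and motivation

The searchers of [1, 6] determine the coordinates of an answer in their natural order. An arbitrary index type has no such order, so we let the predicate tell us where to look.

Suppose that $p$ fails at $a$ because of the coordinates in $F$, and holds on a box constrained by the coordinates in $G$. Then $F$ and $G$ must meet. So some coordinate in $F$ can be corrected in a way that shortens $G$, and the length of $G$ bounds the number of corrections needed.

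The idea that opposite certificates must meet comes from decision-tree complexity [4], and a similar recursion is used in local search for satisfiability [5]. Oliva and Powell use updates directed by a functional in their bar recursion over discrete index types [17]. Our recursion is on a natural number, so it needs no bar induction.

Throughout this section, $(X_i)_{i:I}$ is a family of u-searchable spaces.

### 3.2 Searching and updating one coordinate

The predicates that arise in our recursion need not be continuous. We can nevertheless search them for solutions that fill a ball.

**Lemma 3.1.** Let $Y$ be a u-searchable space, let $\delta:\mathbb N$, and let $q$ be any predicate on $Y$. There is a point of $Y$ that satisfies $q$ whenever $q$ holds throughout some $\delta$-ball.

*Proof.* Let $E$ assign an answer to each $\delta$-invariant predicate. Being $\delta$-invariant is a proposition, so by function extensionality $E$ takes equal values on pointwise equal predicates. Define
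$$r(x):=E(\lambda z.\ z\sim_\delta x).$$
Then $r(x)\sim_\delta x$, and $x\sim_\delta y$ implies $r(x)=r(y)$. Hence $q\circ r$ is $\delta$-invariant. If $q$ holds throughout the $\delta$-ball of $y$, then $y$ is a solution of $q\circ r$. So $r(E(q\circ r))$ is the required point. ∎

Next we need to change one coordinate of a point. When equality of indices is undecidable we cannot do this by cases, and we use the searchers instead.

**Lemma 3.2.** Suppose that $I$ is discrete or that WEM holds, and fix $\delta$. Then $i\ne j$ is decidable for all $i,j:I$. Moreover, for $a:\Pi X$, $i:I$ and $v:X_i$, there is a point $a[i\mapsto v]:\Pi X$ such that for every $j$:

1. if $i\neq j$, then $a[i\mapsto v]_j=a_j$;
2. if $\neg\neg(i=j)$, then $a[i\mapsto v]_j\sim_\delta y_j$ for every $y:\Pi X$ with $y_i\sim_\delta v$.

*Proof.* The first claim is immediate. When $i\neq j$, we take (1) as the definition. So suppose that $\neg\neg(i=j)$.

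If $I$ is discrete, we obtain an identification $i=j$ and transport $v$ along it. Then (2) holds by path induction.

If WEM holds, we define a predicate on $X_j$ by
$$q(w):\iff\neg\neg\sum_{z:\Pi X}(z_i\sim_\delta v)\times(z_j\sim_\delta w).$$
It is $\delta$-invariant, and we let $a[i\mapsto v]_j$ be its answer $w$.

Suppose that $y_i\sim_\delta v$. Then $q(y_j)$, and so $q(w)$. Since our goal $w\sim_\delta y_j$ is decidable, we may remove the double negations. That is, we may assume that $i=j$ and that we have $z$ with $z_i\sim_\delta v$ and $z_j\sim_\delta w$. Now $z_i\sim_\delta y_i$, and transporting this along $i=j$ gives $z_j\sim_\delta y_j$. Hence $w\sim_\delta y_j$. ∎

### 3.3 Tychonoff theorem without uniform continuity

We need only a weak consequence of continuity.

**Definition 3.3.** A predicate $p$ on $\Pi X$ is *finitely refutable* if for each non-solution $a$ there is a list $F(a)$ of indices such that $p$ fails at every $z$ with $z_i=a_i$ for all entries $i$ of $F(a)$.

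**Theorem 3.4.** Suppose that $I$ is discrete or that WEM holds. Let $p$ be a finitely refutable predicate on $\Pi X$, for example a continuous one. For every $n$ there is a point $x^n:\Pi X$ that satisfies $p$ whenever $p$ holds throughout some box of size at most $n$.

*Proof.* Put $\delta:=n$. We define functions $S_k:\Pi X\to\Pi X$ by recursion on $k$, starting with $S_0(a):=a$.

Given $S_k$, a point $a$ and an index $i$, apply Lemma 3.1 to the predicate
$$q_i(v):=p\big(S_k(a[i\mapsto v])\big)$$
on $X_i$. Call the resulting point $v_i$, and put $b_i:=S_k(a[i\mapsto v_i])$. If $p(a)$, let $S_{k+1}(a):=a$. Otherwise, let $S_{k+1}(a)$ be the first solution among the $b_i$ as $i$ runs through $F(a)$, or $a$ if there is none.

To verify this procedure, fix $y:\Pi X$. Say that $z$ *matches at $j$* if $z_j\sim_\delta y_j$. Call a list $G$ a *repair list for $a$* if $p$ holds at every $z$ that matches at all entries of $G$ and at all indices where $a$ matches. We use two facts.

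- **(R1)** If the empty list is a repair list for $a$, then $p(a)$. To see this, take $z=a$.
- **(R2)** Let $G$ be a repair list for $a$, let $i$ be equal to an entry of $G$, and let $G'$ result from deleting that entry. Then $G'$ is a repair list for $a[i\mapsto v]$ whenever $v\sim_\delta y_i$. Indeed, by Lemma 3.2, $a[i\mapsto v]$ matches at $i$ and wherever $a$ matches.

We claim that *if $a$ has a repair list of length at most $k$, then $p(S_k(a))$.* The case $k=0$ is (R1).

For the inductive step, let $G$ be a repair list for $a$ of length at most $k+1$. If $i$ equals an entry of $G$, then (R2) and the inductive hypothesis show that $q_i$ holds throughout the $\delta$-ball of $y_i$. By the choice of $v_i$,
$$p(b_i)\text{ holds whenever } i \text{ equals an entry of } G. \tag{$*$}$$
Since $p$ is decidable, we may argue by contradiction. Suppose that $S_{k+1}(a)$ is not a solution. Then neither is $a$, nor any $b_i$ with $i$ in $F(a)$. By $(*)$, no entry of $F(a)$ equals an entry of $G$. Using the decidability of $\ne$, define
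$$z_j:=\begin{cases}y_j&\text{if } i\ne j\text{ for every entry } i \text{ of } F(a),\\ a_j&\text{otherwise.}\end{cases}$$
This point agrees with $a$ on $F(a)$, so $p$ fails at $z$. But it matches at all entries of $G$ and wherever $a$ matches, so $p(z)$. This contradiction proves the claim.

Each $X_i$ is pointed, so we have a point $a:\Pi X$. Put $x^n:=S_n(a)$. If $p$ holds throughout a box $B(y,G,\delta')$ of size at most $n$, then $\delta'\le\delta$, so $G$ is a repair list for $a$ relative to $y$. The claim gives $p(x^n)$. ∎

For countable products we can drop finite refutability. We use the device behind Escardó's searcher for $\mathbb N_\infty$ [7]: we act at the least successful index, without deciding whether there is one.

**Theorem 3.5.** If $I=\mathbb N$, the conclusion of Theorem 3.4 holds for every predicate $p$.

*Proof.* We change only the definition of $S_{k+1}(a)$ at a non-solution $a$. With $v_i$ and $b_i$ defined from $S_k$ as before, put $S_{k+1}(a):=S_k(c)$, where
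$$c_j:=\begin{cases}v_j&\text{if } p(b_j)\text{ holds and } p(b_i)\text{ fails for all } i<j,\\ a_j&\text{otherwise.}\end{cases}$$
In the inductive step, the repair list of a non-solution has an entry by (R1). By $(*)$ there is then a least $i$ with $p(b_i)$. Function extensionality gives $c=a[i\mapsto v_i]$, so $S_{k+1}(a)=b_i$ is a solution. The rest of the proof is unchanged. ∎

**Corollary 3.6.** Suppose that $I$ is discrete or that WEM holds.

1. $\Pi X$ is u-searchable.
2. For each continuous predicate $p$ on $\Pi X$, there is a sequence $(x^n)$ such that $p$ has a solution if and only if some $x^n$ is a solution.

*Proof.* For (1), if $p$ is uniformly continuous by $(F,\delta)$, then $p$ holds throughout $B(y,F,\delta)$ for every solution $y$. So $x^n$ is an answer, where $n$ is the size of these boxes. For (2), a continuous predicate holds throughout some box around each solution. ∎

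The case $I=\mathbb N$ of (1) is the theorem of [1], here without propositional extensionality. That theorem requires a bound on the *positions* of the relevant coordinates at *all* points. Theorems 3.4 and 3.5 require a bound on their *number*, and on the precision, at *one* solution.

### 3.4 Can the hypotheses be weakened?

A type $I$ is *totally separated* if $i=j$ whenever $x(i)=x(j)$ for all $x:I\to\mathbf 2$ [8]. Every closeness space is totally separated. For such index types, discreteness is necessary as well as sufficient. The argument for necessity is Escardó's [9].

**Proposition 3.7.** Let $I$ be totally separated. If $\mathbf 2^I$ is u-searchable, then $I$ is discrete. Hence products over $I$ preserve u-searchability if and only if $I$ is discrete.

*Proof.* Given $i,j:I$, the predicate $x_i\ne x_j$ on $\mathbf 2^I$ is uniformly continuous. If it has a solution, then $i\neq j$. If it has none, then $i=j$ by total separatedness. The second statement follows from this and Corollary 3.6. ∎

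**Remark 3.8.** Theorem 3.5 cannot be proved for all discrete index types, even using excluded middle.

Suppose that we could assign a suitable point $x^2:\mathbf 2^I$ to every discrete type $I$ and predicate $p$ on $\mathbf 2^I$. Take $I=\mathbf 2$ and let $p(x)$ say that $x_0\neq x_1$. This holds on a box of size $2$. Swapping the two indices preserves $p$, and discreteness is a proposition. Under univalence, the swap therefore gives a loop in the type of pairs $(I,p)$. Transport around this loop shows that the assigned point is fixed by the swap, so it is not a solution. Univalence is consistent with excluded middle [14], so no such assignment is derivable.

## 4 The Full Tychonoff Theorem

Corollary 3.6 turns a continuous predicate into a sequence of candidates. It remains to select a successful candidate, if there is one.

### 4.1 Complete factors

We first extend the limit operation to all sequences.

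**Lemma 4.1.** A complete space $Y$ has an operation $\lim:Y^{\mathbb N}\to Y$ such that:

1. if $w_n\sim_n y$ for all $n$, then $\lim w\sim_n y$ for all $n$;
2. if $w$ and $v$ agree at $0,\dots,n$, then $\lim w\sim_n\lim v$.

*Proof.* Put $w'_0:=w_0$. Let $w'_{n+1}$ be $w_{n+1}$ if $w_{n+1}\sim_n w'_n$, and $w'_n$ otherwise. Then $w'_n\sim_n w'_{n+1}$, so completeness gives a point $\lim w$ with $\lim w\sim_n w'_n$ for all $n$. Under the hypothesis of (1), induction gives $w'_n=w_n$. For (2), note that $w'_n$ depends only on $w_0,\dots,w_n$. ∎

**Lemma 4.2.** Assume WLPO. Let $p$ be a continuous predicate on a product $\Pi X$ of complete u-searchable spaces, and let $(x^n)$ be a sequence in $\Pi X$. There is a point that satisfies $p$ whenever some $x^n$ does.

*Proof.* Call $n$ *first* if $p(x^n)$ holds and $p(x^m)$ fails for all $m<n$. For each $i$ and $\delta$, consider the following condition on $w:X_i$:
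$$\text{for every } n,\text{ if } n\text{ is first then } w\sim_\delta x^n_i .$$
It is decidable by WLPO, and it is $\delta$-invariant. Let $w_{i,\delta}$ be its answer, and put $x_i:=\lim(\lambda\delta.\,w_{i,\delta})$.

If some candidate is a solution, then exactly one $n$ is first. The point $x^n_i$ satisfies the condition, so $w_{i,\delta}\sim_\delta x^n_i$ for all $i$ and $\delta$. By Lemma 4.1, $x_i\sim_\delta x^n_i$ for all $i$ and $\delta$. Thus $x$ lies in every box around $x^n$, and continuity gives $p(x)$. ∎

**Theorem 4.3.** The following are equivalent.

1. WEM.
2. Every product of u-searchable spaces is u-searchable.
3. Every product of complete u-searchable spaces is c-searchable.
4. $\mathbf 2^I$ is u-searchable for every set $I$.

*Proof.* Corollary 3.6 shows that (1) implies (2). Together with Lemma 4.2, it shows that (1) implies (3). Each of (2) and (3) implies (4), since $\mathbf 2$ is complete and searchable.

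Assume (4), and let $A$ be a type. By function extensionality, $I:=(A\to\mathbf 2)$ is a totally separated set. It is therefore discrete, by Proposition 3.7. Its two constant functions are equal if and only if $\neg A$. Hence $\neg A$ is decidable. ∎

The theorem also applies to searchable types that carry no closeness structure.

**Corollary 4.4.** Assume WEM, and let $(X_i)_{i:I}$ be searchable types. Let $p$ be a predicate on $\Pi X$. Suppose that for each $x$ there is a list $F$ such that $p(z)=p(x)$ whenever $z$ agrees with $x$ on $F$. Then $p$ has an answer.

*Proof.* For $n\geq1$, let $v\sim_n w$ mean $\neg\neg(v=w)$. By WEM this makes each $X_i$ a space. It is u-searchable, and it is complete because the term $x_1$ of a sequence as in Definition 2.5 serves as its limit. Double negation commutes with finite conjunctions and equality in $\mathbf 2$ is decidable, so $p$ is continuous. Now apply Theorem 4.3. ∎

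### 4.2 Arbitrary factors

Completeness cannot be dropped for free. Let $W:=\mathbb N+\{\omega\}$, with $\omega$ above all natural numbers, and define
$$s\sim_n t\iff\min(s,n)=\min(t,n).$$
This is a closeness space. It is c-searchable: if a predicate is constant on the $\delta$-ball of $\omega$, it suffices to test $0,\dots,\delta-1$ and $\omega$.

**Lemma 4.5.** If $W^{\mathbb N_\infty}$ is c-searchable, then LPO holds.

*Proof.* Say that $x:\mathbb N_\infty\to W$ *errs at $n$* if $x(\underline n)\neq n$. We first show that for every $x$, either $x$ has a first error, or $x$ has no error and LPO holds.

Define $u:\mathbb N_\infty$ by letting $u_k=1$ if and only if $x$ errs at none of $0,\dots,k+1$. Let $m$ be $x(u)$ if this is a natural number, and $0$ otherwise. If the first error is at $n+1$, then $u=\underline n$, and so $m=n$. Hence the first error, if there is one, is at most $m+1$. A finite test now either finds the first error or shows that there is none.

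Suppose that there is none, and let $\beta$ be a binary sequence. Define $v:\mathbb N_\infty$ by letting $v_k=1$ if and only if $\beta_0=\dots=\beta_k=0$. If the first $1$ of $\beta$ is at $n$, then $v=\underline n$ and $x(v)=n$. So $\beta$ contains a $1$ if and only if $x(v)$ is a natural number $n$ with $\beta_n=1$. This is decidable, which gives LPO.

Now fix a binary sequence $\alpha$, and consider the statement
$$p(x):\iff\text{there is } n \text{ such that } \alpha_n=1 \text{ and } x \text{ does not err below } n.$$
We show that it is decidable and continuous at each $x$.

- Suppose that the first error of $x$ is at $e$. Then $p(x)$ holds if and only if $\alpha_n=1$ for some $n\le e$. Every point of $B(x,(\underline0,\dots,\underline e),e+1)$ also has its first error at $e$, so $p$ is constant on this box.
- Suppose that $x$ has no error, so that LPO holds. If $\alpha$ is identically $0$, then $p$ fails everywhere. If $\alpha_n=1$, then $p$ holds throughout $B(x,(\underline0,\dots,\underline n),n+1)$.

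If $p$ has a solution, then $\alpha$ contains a $1$. Conversely, if $\alpha_n=1$, then $x(u):=u_0+\dots+u_{n-1}$ is a solution. An answer to $p$ therefore decides whether $\alpha$ contains a $1$. ∎

**Theorem 4.6 (Full Tychonoff theorem).** The following are equivalent.

1. WEM and MP both hold.
2. Every product of u-searchable spaces is c-searchable.
3. Every product of c-searchable closeness spaces is c-searchable.

*Proof.* Assume (1), so that LPO holds. Given a continuous predicate, take the sequence $(x^n)$ of Corollary 3.6. By LPO, either we find a solution in this sequence, or there is no solution at all and $x^0$ is an answer. This proves (2).

Statement (2) implies (3), because c-searchable spaces are u-searchable.

Finally, assume (3). Applied to powers of $\mathbf 2$, it gives WEM by Theorem 4.3. Applied to $W^{\mathbb N_\infty}$, it gives LPO by Lemma 4.5, and hence MP. ∎

**Remark 4.7.** For discrete index types, Corollary 3.6 does not need WEM. In that case the proofs above show that WLPO suffices for complete factors, and that LPO suffices for arbitrary factors.

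## 5 Countable Products and the Cantor Type

### 5.1 Separable factors

For complete separable factors, the countable theorem reduces to its instance for the Cantor type. We use a dichotomy in the style of Ishihara [12].

**Lemma 5.1.** Let $f:Z\to\mathbb N$ be such that $g\circ f$ has an answer for every $g:\mathbb N\to\mathbf 2$. Then either $f$ is bounded, or $f$ takes arbitrarily large values and LPO holds.

*Proof.* For each $N$, a search either shows that $N$ bounds $f$ or finds a larger value. So "$f(z)$ bounds $f$" is a predicate of the form $g\circ f$. Let $z_0$ be its answer. If $z_0$ is a solution, then $f$ is bounded.

Otherwise every value of $f$ is exceeded by another, and starting from $z_0$ we obtain arbitrarily large values. For a binary sequence $\alpha$, the predicate "$\alpha_n=1$ for some $n\le f(z)$" then has a solution if and only if $\alpha$ contains a $1$. This gives LPO. ∎

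The equivalence of (1) and (3) below is a variant of J. Berger's results on the uniform continuity theorem [3].

**Theorem 5.2.** The following are equivalent.

1. UC.
2. Every $\mathbb N$-indexed product of complete, separable, u-searchable spaces is c-searchable.
3. $\mathbf 2^{\mathbb N}$ is c-searchable.

*Proof.* (1) ⇒ (2). The product $Z$ is a space, as in Section 2.3, and it is u-searchable by Corollary 3.6. It is complete, by taking limits coordinatewise. It is separable, by enumerating the finite tuples of points from the dense sequences and padding them with fixed points. Let $(d_m)$ be the resulting dense sequence, and let $p$ be a continuous predicate. If $p$ has a solution, then some $d_m$ is a solution, and in that case we write $y$ for the one with $m$ least.

For each $n$ we construct a non-empty list $L_n$ of points which, if $p$ has a solution, has an entry in the $n$-ball of $y$. Let $f_n(z)$ be the least $m$ with $z\sim_n d_m$. This function is constant on $n$-balls, so Lemma 5.1 applies to it.

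- If $f_n$ is bounded by $N$, put $L_n:=(d_0,\dots,d_N)$.
- Otherwise LPO holds, and we can decide whether some $d_m$ is a solution. Put $L_n:=(y)$ if so, and $L_n:=(d_0)$ if not.

Divide the digits of $\alpha:\mathbf 2^{\mathbb N}$ into consecutive finite blocks, so that block $n$ selects an entry $w_n(\alpha)$ of $L_n$ and every entry can be selected. Put $\varphi(\alpha):=\lim w(\alpha)$. By Lemma 4.1(2), $p\circ\varphi$ is continuous. By UC it is uniformly continuous, so it has an answer $\alpha_0$.

If $p$ has a solution, there is $\alpha$ with $w_n(\alpha)\sim_n y$ for all $n$. Then $p(\varphi(\alpha))$ holds, by Lemma 4.1(1) and continuity at $y$. Hence $\varphi(\alpha_0)$ is an answer to $p$.

(2) ⇒ (3) is immediate.

(3) ⇒ (1). Let $p$ be continuous. For a finite binary string $s$, we can decide whether $p$ is constant on the extensions of $s$, by searching for $\alpha$ with $p(s\alpha)\neq p(s000\ldots)$. Let $T$ be the decidable tree of strings for which it is not constant. Let $f(\alpha)$ be the length of the shortest prefix of $\alpha$ outside $T$. This is defined because $p$ is continuous, and it is locally constant, so Lemma 5.1 applies. If $f$ is bounded, then $p$ is uniformly continuous.

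Otherwise $T$ has strings of every length and LPO holds. Call a string *good* if it has arbitrarily long extensions in $T$. The empty string is good. If $s$ is good, LPO either shows that $s0$ is good or bounds the length of its extensions in $T$, and in the latter case $s1$ is good. We obtain by recursion an infinite path in $T$, which contradicts the continuity of $p$. So this case is impossible. ∎

### 5.2 A sheaf model

We now show that Theorem 5.2 needs both the separability of the factors and the countability of the index type. The construction takes place in classical set theory with Grothendieck universes. We use the fact that every Grothendieck topos interprets extensional Martin-Löf type theory with universes [10], and hence our type theory.

Our site combines the Cantor space, as in Xu and Escardó's model of uniform continuity [18], with a second copy of the natural numbers, as in Moerdijk's model of non-standard arithmetic [16]. The essential point is to allow very few functions into that second copy.

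Consider the sets $(2^{\mathbb N})^m\times\mathbb N^k$, for $m,k\geq 0$, with coordinates $\alpha_1,\dots,\alpha_m,t_1,\dots,t_k$. Put $t_0:=0$. An *atom* is a condition of the form
$$\alpha_r(l)=1\qquad\text{or}\qquad t_i-t_j\le c\quad(0\le i,j\le k,\ c\in\mathbb Z).$$
A subset is *tame* if it is defined by a finite Boolean combination of atoms. A function from a tame set to $\mathbb N$ is *tame* if it has the form $t_i+c$ on each piece of a finite partition into tame sets. It is *simple* if it is constant on each piece of such a partition.

Let $\mathcal C$ be the category of tame sets. Its morphisms are the functions whose $\mathbb N$-coordinates are tame and whose binary digits are all simple. Preimages of atoms under such functions are tame, so these functions compose. The category has finite products, given by cartesian products. We take the finite tame partitions as covers, with the empty family covering the empty set. These covers are stable under pullback, and representable presheaves are sheaves.

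Let $\mathcal E$ be the topos of sheaves on $\mathcal C$. Write $\mathsf N$ for its natural numbers object, and $D$ for the sheaf represented by the tame set $\mathbb N$. Since $\mathsf N$ is the countable coproduct of copies of $1$, the sections over a tame set $A$ are as follows.

- $\mathsf N(A)$ consists of the simple functions, and $\mathbf 2(A)$ of the tame subsets.
- $D(A)$ consists of the tame functions, so $\mathsf N$ is a subsheaf of $D$.
- $Y^{\mathsf N}(A)=Y(A)^{\mathbb N}$. In particular, $\mathbf 2^{\mathsf N}$ is represented by the tame set $2^{\mathbb N}$.
- $Y^B(A)=Y(A\times B)$ when $B$ is representable.

For all the sheaves that we use, sections are functions of $a\in A$, restriction is precomposition, and evaluation is pointwise. An operation defined pointwise is therefore a morphism as soon as it takes sections to sections. An equation between such morphisms holds internally if it holds pointwise.

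**Lemma 5.3.** In $\mathcal E$, every predicate on the Cantor type is uniformly continuous. Hence the Cantor type is searchable and LPO is false.

*Proof.* A predicate over $A$ is a tame set $P\subseteq A\times 2^{\mathbb N}$. Each fibre $P(a,-)$ depends on finitely many digits. Let $\mu(P)(a)$ be its least modulus of uniform continuity. Partition $A$ by the truth values of those atoms of $P$ that do not involve the last coordinate. The fibre is constant on each piece, so $\mu(P)$ is simple.

Thus $\mu$ is a morphism into $\mathsf N$. Pointwise, and hence internally, $P(\alpha)$ is unchanged when all but the first $\mu(P)$ digits of $\alpha$ are replaced by $0$. This is uniform continuity, and searchability follows.

Under LPO, "$\alpha$ contains a $1$" would be a predicate that is not uniformly continuous. ∎

**Lemma 5.4.** In $\mathcal E$, the type $D$ is discrete and searchable.

*Proof.* The set on which two tame functions agree is tame. So the diagonal of $D$ is complemented.

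A predicate on $D$ over $A$ is a tame set $P\subseteq A\times\mathbb N$. Let $E(P)(a)$ be the least $t$ with $(a,t)\in P$, or $0$ if there is none. We show that $E(P)$ is tame.

Let $t_1,\dots,t_k$ be the numerical coordinates of $A$, and let $c$ bound the absolute values of the constants in the atoms of $P$. If the least $t$ is positive, some atom changes its truth value between $t-1$ and $t$. Hence $|t-t_i|\le c+1$ for some $0\le i\le k$. The same is true if $t=0$, with $i=0$. So $E(P)(a)$ is found by testing and comparing the finitely many values $t_i+e$ with $|e|\le c+1$. These tests and comparisons are tame conditions on $a$, so $E(P)$ is tame.

Thus $E:\mathbf 2^D\to D$ is a morphism. The inequality $P(t)\le P(E(P))$ holds pointwise, and hence internally. So $E(P)$ is an answer to $P$. ∎

We regard $D$ as a discrete closeness space. As such it is complete.

**Lemma 5.5.** In $\mathcal E$, each of $D^{\mathsf N}$ and $\mathbf 2^D$ has a map to $\mathsf N$ that has a section and is constant on some box around each point.

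*Proof.* For a sequence $x$, let $R(x,n)$ say that $x_{i+1}\le x_i+n$ for some $i\le n$. Let $M(x)$ be the least $n$ with $R(x,n)$. We show that $M$ takes every sequence of tame functions $x_i:A\to\mathbb N$ to a simple function.

Let $A$ have $k$ numerical coordinates, and let $c$ bound the absolute values of the constants in the expressions for $x_0,\dots,x_{k+1}$. At a given $a\in A$, each of these $k+2$ values has the form $t_j+e$, with $0\le j\le k$ and $|e|\le c$. Two of them use the same $j$. So $x_{i'}(a)-x_i(a)\le2c$ for some $i<i'\le k+1$. One of the consecutive differences between them is then at most $2c$, which gives
$$M(x(a))\le\max(k,2c).$$
This bound is independent of $a$, and each $R(x(a),n)$ is a tame condition on $a$. So $M(x)$ is simple, and $M:D^{\mathsf N}\to\mathsf N$ is a morphism.

Internally, $M(x)$ is again the least $n$ with $R(x,n)$, and $R(x,n)$ involves only $x_0,\dots,x_{n+1}$. So $M$ is constant on the box that fixes $x_0,\dots,x_{M(x)+1}$. A section of $M$ is given by $n\mapsto(i\cdot n)_i$.

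For $x:\mathbf 2^D$, let $M'(x)$ be the least natural number $n$ with $x(n)=x(n+1)$. Suppose that a tame set $P\subseteq A\times\mathbb N$ is described by $r$ atoms. For fixed $a$, each atom changes its truth value at most once as $t$ increases. Hence $M'(P(a,-))\le r$ for all $a$. As before, $M'$ is a morphism $\mathbf 2^D\to\mathsf N$, and it is constant on the box that fixes $x(0),\dots,x(M'(x)+1)$. A section sends $n$ to the function $t\mapsto\min(t,n)\bmod 2$, which defines a tame set for each fixed $n$. ∎

**Theorem 5.6.** There is a model of our type theory in which all of the following hold.

1. Every predicate on $\mathbf 2^{\mathbb N}$ is uniformly continuous, and $\mathbf 2^{\mathbb N}$ is searchable.
2. There is a discrete searchable type $D$ such that neither $D^{\mathbb N}$ nor $\mathbf 2^D$ is c-searchable.

In particular, searchability of the Cantor type does not imply that countable products of searchable types are searchable.

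*Proof.* Take $\mathcal E$. By Lemmas 5.3 and 5.4, only the two negative claims remain. Let $M$ be either map of Lemma 5.5. For a binary sequence $\alpha$, the predicate $\alpha\circ M$ is continuous. Since $M$ has a section, this predicate has a solution if and only if $\alpha$ contains a $1$. So c-searchability of the domain of $M$ implies LPO, which is false in $\mathcal E$. ∎

Both $D^{\mathbb N}$ and $\mathbf 2^D$ are u-searchable, by Corollary 3.6. Thus the size bound in Theorem 3.4 cannot be removed by assuming that all predicates on the Cantor type are uniformly continuous.

## 6 Conclusion

### 6.1 Summary of contributions

Assuming only function extensionality, we extended the Tychonoff theorem of [1] to all discrete index types, and replaced uniform continuity by a bound on the size of one box of solutions (Theorems 3.4 and 3.5). For arbitrary index types and all continuous predicates, the theorem is equivalent to WEM when the factors are complete (Theorem 4.3), and to WEM with MP in general (Theorem 4.6). The countable theorem reduces to the Cantor type for complete separable factors (Theorem 5.2), but not for all complete factors (Theorem 5.6).

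### 6.2 Further work

We have not identified the exact strength of the statement that every countable product of complete u-searchable spaces is c-searchable. It follows from WLPO (Remark 4.7), and it is strictly stronger than UC (Theorems 5.2 and 5.6). The proofs in this paper have also not been checked in a proof assistant.
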